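# A closed formula for the transcendental lattice of an elliptic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transcendental lattice of an extremal elliptic surface is cut out of a positive definite diagonal lattice by one linear condition for each region of its skeleton. A signed version of this formula holds for every Jacobian elliptic surface. For modular surfaces we also obtain the periods. As applications, we determine which lattices embed in the transcendental lattices of extremal surfaces, and we construct series of optimal growth order that have the same fibers and pairwise distinct lattices.

## 1. Introduction

### 1.1. Principal results

Let $X\to B$ be a Jacobian elliptic surface with at least one singular fiber. Its *transcendental lattice* $\mathcal T_X\subset H_2(X)$ is the orthogonal complement of the section and of the components of the fibers. We call $X$ *extremal* if its $j$-invariant is not constant, its Picard number is $h^{1,1}(X)$, and its Mordell–Weil group $\operatorname{MW}(X)$ is finite. Such a surface is described by its *skeleton* $\Gamma_X=j^{-1}[0,1]\subset B$ and some signs. Each region of $\Gamma_X$ contains one singular fiber, of type $\mathrm I_n$ or $\mathrm I_n^*$; see Subsection 2.3.

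Degtyarev [D1] (see also [D3]) gave an algorithm that computes $\mathcal T_X$ from these data. For a trivalent skeleton with $2k$ vertices, one solves $10k$ equations in a rational lattice of rank $12k$ and divides by the radical. The algorithm extends to other fibers, and to non-extremal surfaces that have no $\mathrm I_0^*$ fibers and whose $j$-invariant is branched only over $0,1,\infty$. Other procedures for computing the lattice are found in [AS], [F], [DK] and [P]. The last of these treats all elliptic surfaces over $\mathbb P^1$ and computes periods numerically. Our aim is to replace the algorithm with a formula and to remove the restrictions on $X$.

For an extremal surface $X$, let $\Lambda$ be the lattice with an orthogonal basis consisting of

- one vector of square $1$ for each trivalent vertex of $\Gamma_X$;
- one vector of square $3$ for each fiber $\mathrm{IV}^*$, and one of square $2$ for each fiber $\mathrm{III}^*$ (these are the monovalent vertices);
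- two vectors of square $1$, one per corner, for each fiber $\mathrm{II}^*$ (these are the bivalent vertices).

Thus each corner $\alpha$ of a region determines a basis vector $e_\alpha$. For a region $R$, put $r_R=\sum_{\alpha\in R}s_\alpha e_\alpha$. The signs $s_\alpha=\pm1$ record the orientation of the vanishing cycle and are defined in Subsection 4.2. If $\Gamma_X$ is trivalent, they come from an orientation of its edges: walk counterclockwise around $R$, and change the sign whenever an edge is passed against its orientation.

**Theorem 1.1.1.** *For every extremal elliptic surface $X$,*
$$
\mathcal T_X\cong\Bigl\{x\in\Lambda\ \Bigm|\ x\cdot r_R=0\text{ if $R$ is of type }\mathrm I_n,\quad x\cdot r_R\in2\mathbb Z\text{ if $R$ is of type }\mathrm I_n^*\Bigr\}.
$$
*The group $\operatorname{MW}(X)$ is isomorphic to the cokernel of the map $x\mapsto(x\cdot r_R)_R$ from $\Lambda$ to $\bigoplus_{\mathrm I_n}\mathbb Z\oplus\bigoplus_{\mathrm I_n^*}\mathbb Z/2$.*

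In the setting of the main theorem of [D1], $\Lambda$ is the standard Euclidean lattice $\mathbb Z^{2k}$.

For a general surface we replace the skeleton with a *framed graph*. It defines a diagonal lattice $\Lambda$, with entries among $\pm1,\pm2,\pm3$, and a signed incidence map $\partial$; see Subsection 3.2.

**Theorem 1.1.2.** *Every Jacobian elliptic surface $X$ with a singular fiber has a framed graph. For any such graph,*
$$
\mathcal T_X\cong\operatorname{Ker}\partial/\operatorname{rad},\qquad \operatorname{Tors}\operatorname{MW}(X)\cong\operatorname{Tors}\operatorname{Coker}\partial .
$$

Here the base, the fibers and the $j$-invariant are arbitrary, and $j$ may be constant.

The third principal result, Theorem 6.1.1, gives the Hodge structure on $\mathcal T_X$ in the coordinates of Theorem 1.1.1. It writes down all holomorphic $2$-forms and their periods as explicit series. It applies to all elliptic modular surfaces, hence to all surfaces covered by the main theorem of [D1]. I do not know such a formula in the presence of fibers $\mathrm{III}^*$ or $\mathrm{II}^*$.

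Several ingredients have appeared elsewhere. The triples of vectors used below are Conway's superbases [C], and the self-intersection of a tripod is familiar from string junctions [DZ]. Sums of squares over Farey triangles compute areas in [KS]. Analytic relatives of Section 6 are the formula for the Hilbert transform in shear coordinates [Sa] and the tight frames of [TF].

### 1.2. Examples and applications

The four series computed in [D1, §1.2] follow from Theorem 1.1.1 in a few lines; see Subsection 5.1. The theorem also restricts the lattices that can occur.

**Corollary 1.2.1.** *An even positive definite lattice embeds in $\mathcal T_X$ for some extremal surface $X$ if and only if it embeds in $\mathbb Z^N$ for some $N$. In particular, $\mathcal T_X$ contains neither $\mathbf E_6$ nor any nonzero unimodular lattice.*

This corollary is proved in Subsection 5.2.

The original purpose of [D1] was to distinguish large series of extremal surfaces with equal fibers by their lattices. For the series considered there, the lattices coincide, and the fibrations were later distinguished by their monodromy groups [D2]. We show that there are other series, essentially as large as possible, which the lattices do distinguish.

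Let $N(n)$ be the number of extremal elliptic surfaces with topological Euler characteristic $\chi(X)\le n$. Let $L(n)$ be the largest number of such surfaces that have the same base genus, the same singular fibers, trivial Mordell–Weil group, and pairwise non-isometric lattices $\mathcal T_X$. Define $L_0(n)$ in the same way for surfaces over $\mathbb P^1$.

**Theorem 1.2.2.** *As $n\to\infty$,*
$$
L(n)=n^{(1/6+o(1))n},\qquad N(n)=n^{(1/6+o(1))n},\qquad L_0(n)\ge(256/27)^{n/36-o(n)}.
$$

This theorem is proved in Subsection 5.4.

### 1.3. Contents of the paper

Section 2 collects known facts. Section 3 introduces framed graphs and computes the homology and the intersection form. Theorems 1.1.1 and 1.1.2 are proved in Section 4, and the applications in Section 5. Section 6 treats the periods.

## 2. Preliminaries

### 2.1. Lattices

A *lattice* is a free abelian group $L$ of finite rank with an integral symmetric bilinear form. We write $L/\operatorname{rad}$ for its quotient by the kernel of the form, and $L^*$ for its dual. The lattice $\mathbb Z^N$ has an orthonormal basis, and $\mathbf D_N\subset\mathbb Z^N$ consists of the vectors of even square. The lattice $[m]$ is generated by one vector of square $m$.

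### 2.2. Elliptic surfaces

We refer to [K]. Surfaces are relatively minimal, and $\chi(X)$ is divisible by $12$. The $j$-invariant is normalized to be $0$ and $1$ on the hexagonal and square lattices, respectively. A smooth fiber has type $\mathrm I_0$.

Let $\mathcal H$ be the local system of the groups $H_1$ of the smooth fibers, with its skew intersection form. The monodromy about a fiber $\mathrm I_n$ is unipotent, and that about $\mathrm I_n^*$ is minus a unipotent matrix. The remaining fibers are called *exceptional*.

Near an exceptional fiber $F$, the suitably rescaled period lattices converge to a square or hexagonal lattice. The counterclockwise monodromy $M$ acts on this limit as the rotation through $-2\pi\chi(F)/12$. Indeed, the rescaling factor is $\Delta^{1/12}$, and the minimal discriminant $\Delta$ vanishes to order $\chi(F)$.

Put $d=\det(M-1)=2-\operatorname{tr}M$. For a shortest vector $a$ of the limit lattice we get the following values.

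| $F$ | $\mathrm{II}$ | $\mathrm{III}$ | $\mathrm{IV}$ | $\mathrm{IV}^*$ | $\mathrm{III}^*$ | $\mathrm{II}^*$ |
|---|---|---|---|---|---|---|
| $d$ | $1$ | $2$ | $3$ | $3$ | $2$ | $1$ |
| $a\cdot Ma$ | $-1$ | $-1$ | $-1$ | $1$ | $1$ | $1$ |

The sign of $u\cdot Mu$ is the same for all $u\ne0$. The last three fibers are denoted by $\tilde{\mathbf E}_6,\tilde{\mathbf E}_7,\tilde{\mathbf E}_8$ in [D1].

### 2.3. The skeleton $\Gamma_X$

By [N], a surface with nonconstant $j$ is extremal if and only if

1. $j$ is branched only over $0,1,\infty$;
2. its ramification indices are at most $3$ over $0$ and at most $2$ over $1$;
3. there are no fibers $\mathrm I_0^*$, $\mathrm{II}$, $\mathrm{III}$, $\mathrm{IV}$.

In $\Gamma_X=j^{-1}[0,1]$ we do not count the bivalent points over $1$ as vertices. The fibers over trivalent vertices are then smooth. Bivalent vertices carry fibers $\mathrm{II}^*$, and monovalent vertices carry $\mathrm{IV}^*$ (over $0$) or $\mathrm{III}^*$ (over $1$). Each region is a disk containing one pole of $j$ and no other singular fiber. If there are no fibers $\mathrm{III}^*$, a region of type $\mathrm I_n$ or $\mathrm I_n^*$ has $n$ corners.

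## 3. The topological aspects

### 3.1. Homology with local coefficients

Let $B^\circ$ be the complement in $B$ of a finite set containing all critical values. A path $\gamma$ in $B^\circ$ with coefficient $u\in\mathcal H$ represents the $2$-chain $\gamma\times u$ in $X$. A transversal crossing of two such paths contributes
$$
-(\gamma\cdot\gamma')(u\cdot u')\tag{1}
$$
to the intersection index. This defines a symmetric form on $H_1(B^\circ;\mathcal H)$.

**Lemma 3.1.1.** *One has $\mathcal T_X\cong H_1(B^\circ;\mathcal H)/\operatorname{rad}$ and $\operatorname{Tors}\operatorname{MW}(X)\cong\operatorname{Tors}H_0(B^\circ;\mathcal H)$.*

*Proof.* Suppose first that only the critical values are removed. Let $X^\circ$ be the complement of a regular neighborhood of the section and the singular fibers. It is shown in [D1, §3.3], for any Jacobian elliptic surface, that
$$
\mathcal T_X=H_2(X^\circ)/\operatorname{rad},\qquad \operatorname{Tors}\operatorname{MW}(X)=\operatorname{Tors}H^2(X^\circ).
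$$
Up to homotopy, $X^\circ$ is a bundle of punctured tori over a graph. Hence $H_2(X^\circ)=H_1(B^\circ;\mathcal H)$ and $H_1(X^\circ)\cong H_0(B^\circ;\mathcal H)\oplus H_1(B^\circ)$. Both claims follow, since $\operatorname{Tors}H^2\cong\operatorname{Tors}H_1$.

Removing further points does not change $H_0$. The new group $H_1$ maps onto the old one and the map preserves the form, so the quotient by the radical is also unchanged. ∎

### 3.2. Framed graphs

**Definition 3.2.1.** A *framed graph* for $X$ is a finite graph $\Gamma\subset B$ whose regions $R$ are open disks. Each region is supplied with a center $c_R\in R$ and a rank one local subsystem, or *line*, $\mathcal L_R\subset\mathcal H|_{R\smallsetminus c_R}$. We require the following.

1. Exceptional fibers lie over vertices, and the other singular fibers lie over centers.
2. Each vertex is trivalent with a smooth fiber, monovalent with an exceptional fiber, or bivalent with a fiber $\mathrm{II}^*$.
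3. Along each edge, $\mathcal H$ is the direct sum of the lines coming from its two sides.
4. At a bivalent vertex, the line in one corner is generated by a vector $a_1$ with $a_1\cdot Ma_1=1$. The line in the other corner is generated by the counterclockwise transport $a_2$ of $(M^{-1}-1)a_1$.

Write $\mathcal L_\alpha$ for the line in a corner $\alpha$. For each vertex $v$, define a subgroup $\Lambda_v\subset\bigoplus_{\alpha\text{ at }v}\mathcal L_\alpha$, with a bilinear form, as follows.

- If $v$ is trivalent, number its corners counterclockwise. By (3), their lines have generators with $a_1+a_2+a_3=0$, unique up to a common sign. The group $\Lambda_v$ is generated by $e_v=(a_1,a_2,a_3)$, and $e_v^2=a_2\cdot a_1=\pm1$.
- If $v$ is monovalent, let $a$ generate the line in its only corner. By (3), $a\cdot Ma=\pm1$. The group $\Lambda_v$ is generated by $e_v=da$, and $e_v^2=d\,(a\cdot Ma)$.
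- If $v$ is bivalent, $\Lambda_v$ has the orthonormal basis $(a_1,0)$, $(0,a_2)$.

Let $\Lambda$ be the orthogonal sum of all $\Lambda_v$. Put $C_R=H_0(R\smallsetminus c_R;\mathcal L_R)$. This group is $\mathbb Z$ if the fiber over $c_R$ is $\mathrm I_n$ and $\mathbb Z/2$ if it is $\mathrm I_n^*$, where $n\ge0$. The natural maps $\mathcal L_\alpha\to C_R$, for $\alpha\in R$, define the *incidence map*
$$
\partial\colon\Lambda\to\bigoplus_RC_R .
$$

### 3.3. The exact sequence

Fix a framed graph, and obtain $B^\circ$ by removing the centers and the vertices with exceptional fibers.

**Lemma 3.3.1.** *There is an exact sequence*
$$
H_1(B^\circ;\mathcal H)\xrightarrow{\ \delta\ }\Lambda\xrightarrow{\ \partial\ }\bigoplus_RC_R\to H_0(B^\circ;\mathcal H)\to0 .
$$

*Proof.* Let $D_v\subset B^\circ$ be a small closed disk about $v$, punctured if the fiber is exceptional. Let $D=\bigsqcup D_v$, and let $U$ be the union of $D$ with thin bands along the edges. Then $U$ is a deformation retract of $B^\circ$, and its boundary $S$ consists of one circle $S_R$ in each region. Pick a point $p_\alpha\in S\cap D$ in each corner, and let $P$ be the set of these points.

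Since $\det(M-1)\neq0$ at the punctures, $H_1(D;\mathcal H)=0$. Therefore the two rows of the commutative square
$$
\begin{array}{ccc}
H_1(S,P;\mathcal L)&\longrightarrow&H_0(P;\mathcal L)=\bigoplus_\alpha\mathcal L_\alpha\\
\downarrow&&\downarrow\\
H_1(U,D;\mathcal H)&\longrightarrow&H_0(D;\mathcal H)
\end{array}
$$
are complexes computing $H_*(S;\mathcal L)$ and $H_*(U;\mathcal H)$.

The arcs of $S\smallsetminus P$ correspond to the sides of the edges. Hence the left vertical arrow is an isomorphism, by condition (3).

The right vertical arrow is onto, with kernel $\Lambda$. At a trivalent vertex this is clear. At a monovalent vertex, $H_0(D_v;\mathcal H)=\operatorname{Coker}(M-1)$ has order $d$, and it is generated by $a$ because $a,Ma$ is a basis. At a bivalent vertex this group vanishes, as $d=1$.

So the square is a surjection of complexes whose kernel is $\Lambda$, placed in degree $0$. Since $H_0(S;\mathcal L)=\bigoplus C_R$, its homology sequence is the one claimed. ∎

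We make $\delta$ explicit. For each basis vector $e\in\Lambda_v$, choose a $1$-chain $Y_e$ in $D_v$ whose boundary is $e$, regarded as a $0$-chain on $P$. It is unique up to homology, since $H_1(D_v;\mathcal H)=0$. By the proof above, every class in $H_1(B^\circ;\mathcal H)$ is represented by a cycle
$$
\sum_ex_eY_e+c,\tag{2}
$$
where $c$ is a chain on $S$ with coefficients in $\mathcal L$. We fix the sign of $\delta$ so that it takes this class to $x=\sum x_ee$.

### 3.4. The intersection form

**Lemma 3.4.1.** *The map $\delta$ preserves the bilinear forms.*

*Proof.* We first choose the chains $Y_e$. At a trivalent vertex, take the tripod whose legs run from $v$ to the three points $p_\alpha$, with coefficients $a_1,a_2,a_3$.

At a corner of any other vertex, with generator $a$, take a counterclockwise circle about $v$. It starts in this corner with coefficient $u=(M^{-1}-1)a$, so its boundary is
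$$
(M-1)u=(2-M-M^{-1})a=da .
$$
Add a radial leg with coefficient $da$ from the starting point to $p_\alpha$.

Now take two cycles of the form (2). In the second one, push $S$ slightly toward the centers, prolong the legs, and perturb the chains $Y_e$. Its part $c$ is then disjoint from the first cycle. The part $c$ of the first cycle meets only the prolonged legs. At such a crossing both coefficients lie in the same line $\mathcal L_R$, so (1) vanishes. It remains to count the crossings of the chains $Y_e$ inside each disk.

*Trivalent vertex.* Let the legs have directions $0,2\pi/3,4\pi/3$, and translate the second tripod slightly in the direction $\pi/6$. The only crossing is that of the first leg of the first tripod with the third leg of the second. Its index in the base is $-1$, so it contributes $a_1\cdot a_3=a_2\cdot a_1$.

*Two circles belonging to the same corner.* Give the second circle a smaller radius, and rotate the second chain through a small positive angle. The only crossing is that of the first circle, just after its starting point, with the second leg. Its index in the base is $-1$, so it contributes
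$$
u\cdot da=d\,(M^{-1}a\cdot a)=d\,(a\cdot Ma).
$$
At a bivalent vertex this equals $1$ for both corners, because $M^{-1}-1$ commutes with $M$ and has determinant $1$.

*The two corners of a bivalent vertex.* Give the circle of the second corner the smaller radius. Its leg meets the other circle once. By condition (4), both coefficients at this point equal $a_2$, so the contribution is zero.

These are the products by which $\Lambda$ was defined. ∎

## 4. The main theorem

### 4.1. Proof of Theorem 1.1.2

By Lemmas 3.3.1 and 3.4.1, $\delta$ maps $H_1(B^\circ;\mathcal H)$ onto $\operatorname{Ker}\partial$ and preserves the forms. Hence it induces an isometry of the quotients by the radicals. Moreover, $\operatorname{Coker}\partial=H_0(B^\circ;\mathcal H)$. Both formulas now follow from Lemma 3.1.1.

To find a framed graph, we construct the dual cell decomposition of $B$. Each of its $0$-cells will carry a primitive line. Call a $1$-cell *unimodular* if the lines at its ends, transported along it, generate $\mathcal H$.

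Make each point with a non-exceptional singular fiber a $0$-cell, and give it a line invariant under the local monodromy. Surround each exceptional fiber with a small monogon. Give its vertex the line generated by a shortest vector, so that its side is unimodular. Extend this to a cell decomposition of $B$, with arbitrary primitive lines at the new $0$-cells.

By the Euclidean algorithm, any two primitive lines in $\mathbb Z^2$ are joined by a chain in which consecutive lines generate $\mathbb Z^2$. So we can subdivide the $1$-cells until all of them are unimodular.

Every $2$-cell other than the chosen monogons is now a polygon over which $\mathcal H$ is trivial. Its corners carry vectors $a_1,\dots,a_n$, defined up to sign, and consecutive vectors form a basis. In particular, $n\ge2$. We divide it into triangles with unimodular sides, adding interior vertices only. The argument is the usual one for torus actions on $4$-manifolds, cf. [OR].

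- For a bigon $(a,b)$, join both corners to a new vertex carrying $a+b$.
- For a quadrilateral $(a,b,a,b')$, we may assume $b'=b+sa$. Join the corners $b$ and $b'$ by a path whose vertices carry vectors $b+ia$, with consecutive values of $i$ differing by $\pm1$. Join the inner vertices of this path to both corners $a$.
- For a polygon with $n\ge4$, let $a_i$ be longest in some Euclidean norm, and write $a_{i+1}=\pm a_{i-1}+ma_i$. If $m\ne0$, then $a_{i-1}$ and $a_{i+1}$ are not parallel, and the strict triangle inequality gives $|m|=1$. The diagonal between these two corners is then unimodular and cuts off a triangle. If $m=0$, then either the polygon is a quadrilateral as above, or the unimodular diagonal from $a_{i-1}$ to $a_{i+2}$ cuts off such a quadrilateral.

Induction on $n$ completes the subdivision. Take the dual graph, placing the vertex of each monogon under its exceptional fiber. This graph satisfies Definition 3.2.1. ∎

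### 4.2. Proof of Theorem 1.1.1

We frame the skeleton. A smooth fiber over a point outside $\Gamma_X$ is $\mathbb C/(\mathbb Z+\mathbb Zz)$ with $|\operatorname{Re}z|\le\frac12$ and $|z|>1$. Its shortest period is unique up to sign. Let $\mathcal L_R$ be the line generated by this period, and let $c_R$ be the pole of $j$ in $R$. Conditions (1) and (2) of Definition 3.2.1 hold by Subsection 2.3.

Locally, the skeleton and its lines are pulled back from the tree $j^{-1}[0,1]$ in the upper half-plane $\mathbb H$ by the period map, which preserves orientation. On the two sides of the edge $|z|=1$ of this tree, the shortest periods are $1$ and $z$. This gives condition (3).

At the vertex $\rho=e^{\pi i/3}$, the three corners, in counterclockwise order, face the cusps $0,1,\infty$. Their shortest periods are
$$
(a_1,a_2,a_3)=(z,\ 1-z,\ -1).
$$
Since $1\cdot z=1$, we get $a_2\cdot a_1=1$. Thus $e_v^2=1$ at every trivalent vertex.

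At $z=\rho$ one has $a_{i+1}=e^{-2\pi i/3}a_i$. For a fiber $\mathrm{II}^*$, the monodromy $M$ acts on the limit lattice as $e^{\pi i/3}$, so $M^{-1}-1$ acts as $e^{-2\pi i/3}$. This gives condition (4).

By the table in Subsection 2.2, $\Lambda$ is the lattice described in the introduction. It is positive definite, so Theorem 1.1.2 gives $\mathcal T_X\cong\operatorname{Ker}\partial$.

Let $a_\alpha$ be the generator of $\mathcal L_\alpha$ chosen in Subsection 3.2. Transport a generator $a_R$ of $\mathcal L_R$ once around $R$, starting from some corner, and define the signs by
$$
a_\alpha=s_\alpha a_R .
$$
The $R$-component of $\partial x$ is then $(x\cdot r_R)\,a_R$, as one checks on each basis vector. This proves the formula for $\mathcal T_X$.

Finally, $\operatorname{Coker}\partial=H_0(B^\circ;\mathcal H)$ is finite, because the monodromy group has finite index in $\operatorname{SL}(2,\mathbb Z)$. Hence it is isomorphic to $\operatorname{MW}(X)$. ∎

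### 4.3. Trivalent skeletons

Assume that $\Gamma_X$ is trivalent. Let $a_l,a_r$ be the chosen generators on the left and on the right of an edge, at one of its ends. The product $a_l\cdot a_r$ is $1$ at the initial end and $-1$ at the terminal end. Hence exactly one of the two generators changes sign along the edge.

Orient the edge so that the left generator is preserved. This gives the sign rule stated in the introduction; compare the description of the monodromy by an orientation in [D1, §4.2].

**Lemma 4.3.1.** *The vectors $r_R$ of the regions with fibers $\mathrm I_n$ are pairwise orthogonal, and $r_R^2=n$ for a region of type $\mathrm I_n$.*

*Proof.* We have $r_R\cdot r_{R'}=\sum s_\alpha s_\beta$, the sum running over the pairs of corners $\alpha\in R$, $\beta\in R'$ at a common vertex. The pairs with $\alpha=\beta$ give the stated value.

Any other pair lies on the two sides of an edge end, and $s_\alpha s_\beta=(a_\alpha\cdot a_\beta)(a_R\cdot a_{R'})$. At the other end of this edge, the first factor has the opposite sign, while the second is unchanged. So these terms cancel. ∎

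## 5. Examples and applications

### 5.1. Pseudo-trees and other examples

A *pseudo-tree* is a plane tree with $k-1$ trivalent nodes and $k+1$ leaves, with a loop attached at each leaf. Suppose that $t$ of the loops contain fibers $\mathrm I_1^*$ and the others contain $\mathrm I_1$.

The condition imposed by a loop says that the coordinate at its vertex is even (for $\mathrm I_1^*$) or zero (for $\mathrm I_1$). The outer region has $5k-1$ corners. Its vector has entries $\pm1$ or $\pm3$ at the nodes, $\pm2$ at the $t$ special leaves, and $0$ at the other leaves.

If the outer fiber is $\mathrm I_{5k-1}^*$, we get
$$
\mathcal T_X\cong\mathbf D_{k-1}\oplus[4]^{\oplus t}.
$$
If it is $\mathrm I_{5k-1}$, then by Lemma 4.3.1 the number of entries $\pm3$ is $a=(k-t)/2$. Hence
$$
\mathcal T_X\cong(\underbrace{3,\dots,3}_{a},\underbrace{1,\dots,1}_{k-1-a},\underbrace{2,\dots,2}_{t})^\perp\subset\mathbb Z^{k-1}\oplus(2\mathbb Z)^t .
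$$
The cases $t\le1$ are the four series of [D1].

Next, let $X$ be extremal with a single singular fiber, over a base of genus $g$. Then $\Gamma_X$ has $4g-2$ vertices, and the fiber is $\mathrm I_{12g-6}^*$ because $12\mid\chi(X)$. All entries of $r_R$ are odd. So $\mathcal T_X\cong\mathbf D_{4g-2}$, whatever the skeleton.

Finally, let $\deg j=1$, with no fibers $\mathrm I_0^*$. The graph $j^{-1}[0,1]$ is a single edge, framed by the shortest periods. Theorem 1.1.2 gives the following lattices.

| Fibers | $\mathrm{IV}^*,\mathrm{III}^*,\mathrm I_1^*$ | $\mathrm{IV}^*,\mathrm{III},\mathrm I_1$ | $\mathrm{II},\mathrm{III}^*,\mathrm I_1$ | $\mathrm{II},\mathrm{III},\mathrm I_1^*$ |
|---|---|---|---|---|
| $\Lambda$ | $[3]\oplus[2]$ | $[3]\oplus[-2]$ | $[-1]\oplus[2]$ | $[-1]\oplus[-2]$ |
| $\mathcal T_X$ | $[12]\oplus[2]$ | $[-6]$ | $[-2]$ | $[-4]\oplus[-2]$ |

### 5.2. Proof of Corollary 1.2.1

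Since $[2]\subset\mathbb Z^2$ and $[3]\subset\mathbb Z^3$, Theorem 1.1.1 embeds $\mathcal T_X$ in some $\mathbb Z^N$. Conversely, an even sublattice of $\mathbb Z^N$ lies in $\mathbf D_m$ for all $m\ge N$. The lattices $\mathbf D_m$ with $m$ even are realized by pseudo-trees with $t=0$.

Root sublattices of $\mathbb Z^N$ have components of types $\mathbf A$ and $\mathbf D$ only, which excludes $\mathbf E_6$. A unimodular sublattice of $\mathbb Z^N$ is an orthogonal summand, hence is generated by unit vectors. But $\mathcal T_X$ is even, being orthogonal to the canonical class. ∎

**Remark 5.2.1.** Here it is essential that $j$ is not constant. Let $f$ be a polynomial of degree $6$ with simple roots. The surface $y^2=x^3+f(t)^5$ has six fibers $\mathrm{II}^*$, $b_2=58$ and $p_g=4$. Its lattice $\mathcal T_X$ is therefore even, unimodular and positive definite of rank $8$, so it is $\mathbf E_8$.

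### 5.3. The case of all fibers of type $\mathrm I_n^*$

**Lemma 5.3.1.** *Every connected trivalent ribbon graph, with $V$ vertices and $r$ regions, is the skeleton of an extremal surface all of whose singular fibers are of type $\mathrm I_n^*$. This surface has $\chi(X)=3V+6r$.*

*Proof.* The graph determines $B$ and $j$ by the Riemann existence theorem. A surface with this $j$-invariant has no exceptional fibers. A quadratic twist at an even set of points interchanges $\mathrm I_n$ and $\mathrm I_n^*$ at these points. So we can make all fibers over the poles starred and leave $\epsilon\le1$ fibers $\mathrm I_0^*$.

Then $\chi(X)=3V+6r+6\epsilon$. Since $r=V/2+2-2g$, the number $3V+6r$ is divisible by $12$. Hence $\epsilon=0$, and the surface is extremal. ∎

For such a surface, the target of $\partial$ is the $\mathbb F_2$-space with basis $[R]$ indexed by the regions. The vector $\partial e_v$ is the sum of the regions at the three corners of $v$.

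**Lemma 5.3.2.** *For a surface as in Lemma 5.3.1, the isometry class of $\mathcal T=\mathcal T_X$ determines the family $(\partial e_v)_v$, up to reindexing and a linear isomorphism of its span.*

*Proof.* Call an orthonormal basis of $\mathcal T\otimes\mathbb R$ *admissible* if its vectors lie in $\mathcal T^*\cap\frac12\mathcal T$. The basis $(e_v)$ is admissible, since $2\Lambda\subset\mathcal T\subset\Lambda$. The family in question is the image of this basis in $\Lambda/\mathcal T$. So it suffices to show that any two admissible bases agree, up to order and signs, after an isometry of $\mathcal T$.

Products of vectors of two admissible bases lie in $\frac12\mathbb Z$. If the bases differ, then, after a change of sign, they contain vectors $e$ and $e'$ with $e\cdot e'=\frac12$. The vector $u=e-e'$ is a unit vector in $\mathcal T^*\cap\frac12\mathcal T$. Hence the reflection $x\mapsto x-2(x\cdot u)u$ preserves $\mathcal T$.

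This reflection takes $e'$ to $e$. It fixes the vectors common, up to sign, to both bases, since they are orthogonal to $e$ and $e'$. So it increases the number of common vectors, and induction finishes the proof. ∎

To recover the individual regions from the family, we use the following construction. A *tag* for a region $R$ is a new edge ending in a small loop. It is attached at an interior point of an edge bounding $R$, on the side of that edge opposite to a side facing $R$. The point of attachment is the *foot* of the tag.

The foot has $\partial e=[R]$. The vertex of the loop has $\partial e=[Q]$, where $Q$ is the new monogon. The other vectors $\partial e_v$ do not change. If every original region receives a tag, then $\partial$ is onto, and $\operatorname{MW}(X)=0$.

### 5.4. Proof of Theorem 1.2.2

There are only $\exp O(\sqrt n)$ collections of fibers $\mathrm I_m^*$ with total Euler characteristic at most $n$, and such a collection determines the genus of the base. By the pigeonhole principle, we may therefore ignore the requirement of equal fibers and genus in the lower bounds.

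**5.4.1. Rational base.** Let $K$ be a simplicial triangulation of the sphere with $r\ge4$ vertices. Add two tags for each region of the dual graph, and apply Lemma 5.3.1. The resulting surface has $\chi=36r-12$.

In the family $(\partial e_v)$, the vectors that occur twice are exactly the vectors $[R]$ corresponding to the vertices of $K$. The members that are sums of three distinct such vectors are the triangles of $K$. By Lemma 5.3.2, $\mathcal T_X$ determines $K$.

By [T], there are $(256/27)^{r+o(r)}$ such triangulations. This proves the bound on $L_0(n)$.

**5.4.2. The lower bound for $L(n)$.** Let $\Theta$ be the plane graph with two vertices joined by three edges, and let $\sigma_0=(1\,2\dots k)$. For $\sigma\in S_k$, let $\Gamma_\sigma$ be the $k$-fold covering of $\Theta$ with monodromies $\sigma_0,\sigma,(\sigma_0\sigma)^{-1}$ about its three regions. It is connected and has $2k$ vertices. The three corners at each vertex lie in distinct regions.

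The mean number of cycles of a permutation is at most $1+\log k$. So, for at least $k!/2$ choices of $\sigma$, the graph has $O(\log k)$ regions. Each ribbon graph arises from at most $6k$ choices, since one edge end determines the covering map and the numbering of the sheets. We thus have $k^{k+o(k)}$ distinct graphs. Call their vertices and corners *old*.

Put $\ell=\lceil\log k\rceil$. Using at most $6k/\ell$ disjoint chords, with ends in the interiors of edges, cut the regions into pieces having at most $\ell$ old corners each. Add one tag for each piece, and apply Lemma 5.3.1. The new skeleton has $V=2k+O(k/\ell)$ vertices and $O(k/\ell)$ regions. Hence $\chi(X)=6k+O(k/\ell)$.

We bound the number of graphs $\Gamma_\sigma$ that lead to a given lattice. By Lemma 5.3.2, the family $(\partial e_v)$ is known. There are at most $3^V$ ways to say which of its members are old vertices and which are feet. The feet give the vectors $[R]$, and expansion in these vectors gives the three regions at each old vertex.

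It remains to pair the $6k$ old edge ends. If an edge contains no end of a chord, its two vertices share a region. In that case there are at most $9\ell$ candidates for the opposite end. At most $24k/\ell$ ends belong to the other edges, and each of them has at most $6k$ candidates. So the number of graphs with a given lattice is at most
$$
3^V\,2^{6k}\,(9\ell)^{6k}\,(6k)^{24k/\ell}=k^{o(k)} .
$$
Thus there are $k^{k+o(k)}$ distinct lattices. Taking $k=(1/6-o(1))n$ gives $L(n)\ge n^{(1/6-o(1))n}$.

**5.4.3. The upper bound for $N(n)$.** Let $m=\deg j\le n$. The map $j$ is given by a transitive pair of permutations of $m$ letters, with cycles of length at most $3$ and at most $2$, respectively.

There are at most $2^mm!/c!$ permutations with $c$ cycles. Hence the number of such pairs is at most $C^mm^{2m/3+m/2}$ for some constant $C$. Each covering arises from at least $(m-1)!$ pairs.

For a given $j$, the surface is determined by a lift of the monodromy to $\operatorname{SL}(2,\mathbb Z)$. The fundamental group of $B\smallsetminus j^{-1}\{0,1,\infty\}$ is free of rank $m+1$, so there are at most $2^{m+1}$ lifts. Summing over $m$, we get
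$$
L(n)\le N(n)\le n^{(1/6+o(1))n}. \qquad∎
$$

## 6. The periods

### 6.1. Modular surfaces

Let $X$ be extremal, without fibers $\mathrm{III}^*$ or $\mathrm{II}^*$. Then $j$ is an orbifold covering of the modular curve. The monodromy about a fiber $\mathrm{IV}^*$ has order $3$, so the pull-back of $\mathcal H$ to $\mathbb H$ is constant. Thus $X$ is the elliptic modular surface of a finite index subgroup $G\subset\operatorname{SL}(2,\mathbb Z)$ with $-1\notin G$. The group need not be a congruence subgroup.

By [Sh], the holomorphic $2$-forms on $X$ are the forms $f(z)\,dz\wedge dw$. Here $w$ is the coordinate in $\mathbb C/(\mathbb Z+\mathbb Zz)$, and $f$ belongs to the space $S_3(G)$ of cusp forms of weight $3$. Since $X$ is extremal, $\operatorname{rank}\mathcal T_X=2\dim_{\mathbb C} S_3(G)$.

Identify a $1$-cycle in the fiber with its period, an integral polynomial $a(z)$ of degree at most $1$. Then $a\cdot b=ab'-a'b$. A *triple* is a cyclically ordered set $\tau=(b_1,b_2,b_3)$ with $b_1+b_2+b_3=0$ and $b_2\cdot b_1=1$. The group $\operatorname{SL}(2,\mathbb Z)$ acts on periods in weight $-1$, and this action is transitive on triples.

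The zeros of the $b_j$ are the vertices of a Farey triangle, a constant being understood to vanish at $\infty$. Each triangle comes from exactly two triples $\pm\tau$. The triangles are the vertices of the tree that covers $\Gamma_X$. Hence each triple defines a signed basis vector $e_\tau\in\Lambda$. This vector depends only on the $G$-orbit of $\tau$, and $e_{-\tau}=-e_\tau$.

For triples $\sigma=(a_i)$ and $\tau=(b_j)$, put
$$
\varphi_\tau=\frac1{b_1b_2b_3},\qquad K(\sigma,\tau)=\sum_{i,j=1}^3(a_i\cdot b_j)\log|a_i\cdot b_j|,
$$
where $0\log0=0$. In the sums below, $\tau$ runs over one triple for each Farey triangle. The terms do not depend on this choice.

**Theorem 6.1.1.** *The formula*
$$
f_y=\frac1\pi\sum_\tau(y\cdot e_\tau)\,\varphi_\tau
$$
*defines an $\mathbb R$-linear isomorphism $\mathcal T_X\otimes\mathbb R\to S_3(G)$. Choose a triple $\sigma_v$ over each vertex $v$. Then, for $x=\sum_vx_ve_{\sigma_v}\in\mathcal T_X$,*
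$$
\int_xf_y\,dz\wedge dw=i\,(x\cdot y)-\frac1\pi\sum_vx_v\sum_\tau(y\cdot e_\tau)\,K(\sigma_v,\tau).
$$
*The inner sum is the limit of the sums over the balls centered at $\sigma_v$ in the tree.*

In other words, $y\mapsto f_y$ is an explicit inverse of the Eichler–Shimura isomorphism in weight $3$.

### 6.2. The period of a tripod

Let $\sigma=(a_1,a_2,a_3)$, and let $p_i$ be the zero of $a_i$. For a holomorphic function $f$ on $\mathbb H$, put
$$
P_\sigma(f)=\sum_{i=1}^3\int_{z_0}^{p_i}fa_i\,dz .
$$
The integrals are taken along geodesics. They converge if $f$ is a cusp form or one of the functions $\varphi_\tau$. The sum does not depend on $z_0$, since $\sum a_i=0$. It is invariant under the simultaneous action of $\operatorname{SL}(2,\mathbb Z)$ on $\sigma$ and, in weight $3$, on $f$. The functions $\varphi_\tau$ are permuted by this action in the same way as the triples.

Write $\tau_m=(z-m,\ m+1-z,\ -1)$ for $m\in\mathbb Z$. These triples represent the triangles with vertex $\infty$.

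**Lemma 6.2.1.** *One has $P_\tau(\varphi_\tau)=\pi i$ and $K(\tau,\tau)=0$. If $\sigma\ne\pm\tau$, then $P_\sigma(\varphi_\tau)=-K(\sigma,\tau)$.*

*Proof.* By invariance, we may take $\tau=\tau_0$, so that $\varphi_\tau=1/\bigl(z(z-1)\bigr)$. With the principal logarithm on $\mathbb H$,
$$
P_\tau(\varphi_\tau)=\bigl[\log(z-1)\bigr]_{z_0}^{0}-\bigl[\log z\bigr]_{z_0}^{1}+\bigl[\log z-\log(z-1)\bigr]_{z_0}^{\infty}=\pi i .
$$
All products within one triple are $0$ or $\pm1$, so $K(\tau,\tau)=0$.

Let $\sigma\ne\pm\tau$. Using the stabilizer of $\tau_0$, we may assume that all $p_i$ lie in $[0,1]$. The function $\varphi_\tau a_i$ is regular at $p_i$. So we can take $z_0\in(0,1)$ and integrate along the real axis.

The function $F=\sum_jb_j\log|b_j|$ satisfies $F''=-\varphi_\tau$ on $(0,1)$. Hence $Fa_i'-F'a_i$ is a primitive of $\varphi_\tau a_i$. The values of these primitives at $z_0$ add up to zero, and $F'a_i$ tends to zero at $p_i$. Therefore
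$$
P_\sigma(\varphi_\tau)=\sum_ia_i'F(p_i).
$$
Now substitute $a_i'b_j(p_i)=-a_i\cdot b_j$. The terms containing $\log|a_i'|$ cancel because $\sum_ja_i\cdot b_j=0$, and what remains is $-K(\sigma,\tau)$. ∎

### 6.3. Proof of Theorem 6.1.1

**6.3.1. The series is a cusp form.** A Farey triangle without the vertex $\infty$ has its vertices in some interval $[m,m+1]$. Their denominators are $q$, $q+q'$, $q'$, and for each $m$ a pair $(q,q')$ occurs at most once. For $\operatorname{Im}z\ge\varepsilon$, such a triangle satisfies
$$
|\varphi_\tau(z)|\le\frac{C_\varepsilon}{qq'(q+q')\,|z-m|^3}\le\frac{C_\varepsilon}{(qq')^{3/2}\,|z-m|^3}.\tag{3}
$$
The remaining terms are $\varphi_{\tau_m}=1/\bigl((z-m)(z-m-1)\bigr)$. Hence $\sum_\tau|\varphi_\tau(z)|$ converges locally uniformly, and it tends to zero as $\operatorname{Im}z\to\infty$.

The coefficients $y\cdot e_\tau$ are bounded and $G$-invariant. So $f_y$ is holomorphic and $G$-invariant in weight $3$. Each of its $\operatorname{SL}(2,\mathbb Z)$-translates is a series of the same kind with bounded coefficients, and therefore vanishes at $i\infty$. Thus $f_y\in S_3(G)$.

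**6.3.2. Periods are sums over tripods.** Represent $x$ by a cycle (2). We may take each $Y_e$ to be the image of a tripod in $\mathbb H$ with coefficients $\sigma_v$. At a fiber $\mathrm{IV}^*$, its center is placed slightly off the elliptic point, and its legs end at the three lifts of $p_\alpha$; the boundary of the image is then $3a$, as required.

Move the circles $S_R$ toward the cusps through horocycles, prolonging the legs. For a cusp form $f$, the integral over $c$ tends to zero. Hence
$$
\int_xf\,dz\wedge dw=\sum_vx_vP_{\sigma_v}(f).\tag{4}
$$

**6.3.3. Termwise integration.** Consider one leg of $P_\sigma(f_y)$. After a modular transformation, applied also to $G$ and to the coefficients, we may assume that $\sigma=\tau_0$ and that the leg is the ray $z=\frac12+it$, $t\ge\sqrt3/2$, with coefficient $-1$. By (3), the terms other than the $\tau_m$ can be integrated in any order.

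Put $y_m=y\cdot e_{\tau_m}$. The triples $\tau_m$ run through the consecutive corners of one region $R$, and they all contain the same generator $-1$ of its line.

- If $R$ is of type $\mathrm I_n^*$, then $y_{m+n}=-y_m$.
- If $R$ is of type $\mathrm I_n$, then $y_{m+n}=y_m$, and $y_1+\dots+y_n=\pm\,y\cdot r_R=0$ by Theorem 1.1.1.

In both cases the partial sums of the $y_m$ are bounded. On the ray,
$$
\varphi_{\tau_m}=O\bigl((|m|+t)^{-2}\bigr),\qquad \varphi_{\tau_m}-\varphi_{\tau_{m+1}}=O\bigl((|m|+t)^{-3}\bigr).
$$
Summation by parts gives $\sum_{|m|>N}y_m\varphi_{\tau_m}=O\bigl((N+t)^{-2}\bigr)$. The integral of this tail is $O(1/N)$.

The ball of radius $N$ about $\tau_0$ contains exactly those $\tau_m$ with $|m|\le N$. So $P_\sigma(f_y)$ may be computed term by term, summing over balls.

**6.3.4. End of the proof.** By Lemma 6.2.1,
$$
P_\sigma(f_y)=i\,(y\cdot e_\sigma)-\frac1\pi\sum_\tau(y\cdot e_\tau)\,K(\sigma,\tau).
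$$
Together with (4), this is the period formula. Its imaginary part is $x\cdot y$, so the map $y\mapsto f_y$ is injective. The two spaces have the same real dimension, so it is an isomorphism. ∎
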